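\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{On the cohomology of hyperk\"ahler sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green, Kim, Laza, and Robles conjectured a bound for the weights of the LLV algebra on the cohomology of a compact hyperk\"ahler manifold, strengthening Nagai's conjecture on type II degenerations. We prove their conjecture in dimension six, with no assumption on the deformation type or the second Betti number. We also show that a sixfold with $b_2\geq 11$ has no odd cohomology, and we give a bound for $h^{3,1}$ that is attained both by the Hilbert cube of a K3 surface and by O'Grady's sixfold.
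\end{abstract}

\maketitle

\section{Introduction}

The cohomology of an irreducible compact hyperk\"ahler manifold $X$ of dimension $2n$ is a module over the Looijenga--Lunts--Verbitsky (LLV) algebra $\fg\simeq\so(\tilde H)$, where $\tilde H$ is the sum of $H^2(X,\CC)$ and a hyperbolic plane \cite{LL,Verb}. It splits into irreducible modules $V_\mu$ with highest weights $\mu=(\mu_0,\ldots,\mu_r)$, $r=\lfloor b_2/2\rfloor$. One of them is the Verbitsky component $V_{(n)}$, the subalgebra generated by $H^2(X,\CC)$.

The logarithmic monodromy of a type II degeneration is an element of $\fg$. In these terms, Nagai's conjecture \cite{Nagai} on its index of nilpotence asks that $\mu_0+\mu_1+|\mu_2|\leq n$ for the summands of even degree, see \cite[Sec.\ 5]{GKLR}. Green, Kim, Laza, and Robles proposed the following stronger statement, which says that all weights lie in the convex hull of those of $V_{(n)}$.

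\begin{conj}[{\cite[Conj.\ 1.19]{GKLR}}]\label{conj}
Every summand $V_\mu\subset H^*(X,\CC)$ satisfies
$$\mu_0+\cdots+\mu_{r-1}+|\mu_r|\leq n.$$
\end{conj}

The conjecture holds for the known deformation types \cite{GKLR}, and in dimension four it follows from Guan's list of Betti numbers \cite{Guan}. In general, one knows that $\mu_0+\mu_1\leq n-1$ outside the Verbitsky component. For sixfolds this settles Nagai's conjecture, see also \cite{HM}. It does not settle Conjecture \ref{conj}, for it still allows all exterior powers $\ext^k\tilde H$ and spin modules of any rank.

The absence of $\ext^k\tilde H$, $k\geq4$, is the hypothesis under which Sawon \cite{SawonSix} obtained $b_2\leq23$ for sixfolds, see also \cite{KL}. Recently, Fu, Wang, Wang, and Zheng \cite{FWWZ} proved this bound without deciding the conjecture. They also showed that $b_3=0$ for $b_2\geq19$ and that the odd cohomology vanishes for $b_2=23$. In the latter case $X$ is in fact of ${\rm K3}^{[3]}$-type \cite{FWZ}.
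\smallskip

Our main result is the following.

\begin{thm}\label{thm:main}
Conjecture \ref{conj} holds for all compact hyperk\"ahler manifolds of dimension six.
\end{thm}

It is a consequence of two more precise statements. The first is proved in Section \ref{sec:even}.

\begin{thm}\label{thm:even}
The even cohomology of a compact hyperk\"ahler sixfold is of the form
$$H^{\rm ev}(X,\CC)\simeq V_{(3)}\oplus(\ext^3\tilde H)^{\oplus a_3}\oplus(\ext^2\tilde H)^{\oplus a_2}\oplus\tilde H^{\oplus a_1}\oplus\CC^{\oplus a_0},$$
with
$$h^{3,1}-h^{1,1}=a_2+(b_2-2)\,a_3\leq\frac{114-3b_2}{2b_2-1}.$$
In particular, $a_3=0$ for $b_2\geq9$.
\end{thm}

The inequality is an equality for ${\rm K3}^{[3]}$ and for ${\rm OG6}$. Conversely, a sixfold with $b_2\geq8$ and $a_3\ne0$ has the Chern numbers of ${\rm OG6}$, see Corollary \ref{cor:OG6}. The odd cohomology is treated in Section \ref{sec:odd}.

\begin{thm}\label{thm:odd}
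Let $X$ be a compact hyperk\"ahler sixfold. If $b_2\geq8$, then $b_3=0$. If $b_2\in\{9,10\}$, then $b_5\in\{0,32\}$. If $b_2\geq11$, then $H^{\rm odd}(X,\CC)=0$.
\end{thm}

The starting point is the operator $M=[L_\beta,\Lambda^c_\sigma]$ that Huybrechts and Mauri \cite{HM} use as a model for type II monodromy. It is a tensor product with a class in $H^1(X,T_X)$, followed by a contraction. We keep the part that the contraction discards. This part lies in the cohomology of a tensor bundle, where Verbitsky's Hodge theory \cite{VerbHyp} provides Hodge--Riemann relations. Neither degenerations nor Lagrangian fibrations are needed, so that $b_2=3,4$ are covered as well. The dimension enters in an essential way, and we prove neither Conjecture \ref{conj} nor Nagai's conjecture for $n\geq4$.

\section{Tensor bundles}

From now on $X$ has dimension six, $\sigma$ is its symplectic form, and $m=b_2-2=h^{1,1}$. We fix a hyperk\"ahler metric. Its holonomy group is the compact group $G={\rm Sp}(3)$. A unitary representation $E$ of $G$ defines a holomorphic vector bundle on $X$, again denoted $E$. The standard representation $V=\CC^6$ corresponds to $\Omega_X$.

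\subsection{}
Consider
$$\cA=\bigoplus\nolimits_E H^*(X,E)\otimes E^*,$$
where $E$ runs through the irreducible representations. By the Peter--Weyl theorem, this is the cohomology of the bundle of algebras of $G$-finite functions on the fibres of the holonomy bundle. Thus, $\cA$ is a graded commutative $G$-algebra and $H^q(X,E)=(\cA^q\otimes E)^G$. In particular, a class $x\in H^q(X,E)$ has coordinates $x_i\in\cA^q$ with respect to a unitary basis of $E$.

We have $\cA^G=H^*(X,\mathcal O_X)=\CC[\bar\sigma]/(\bar\sigma^4)$. Bochner's principle gives $\cA^0=\CC$ and Serre duality then gives $\cA^6=\CC\bar\sigma^3$. Define $\int\colon\cA^6\to\CC$ by $\int\bar\sigma^3=1$. The next result is a reformulation of Verbitsky's Hodge theory for hyperholomorphic bundles.

\begin{prop}\label{prop:HR}
The class $\bar\sigma$ has the hard Lefschetz property on $\cA$. After rescaling $\sigma$, there is a $G$-equivariant antilinear algebra automorphism $J$ of $\cA$, with $J\bar\sigma=\bar\sigma$ and $J^2=(-1)^q$ on $\cA^q$, such that
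$$(-1)^{q(q-1)/2}\int a\cdot Ja\cdot\bar\sigma^{3-q}>0$$
for all non-zero $\bar\sigma$-primitive $a\in\cA^q$.
\end{prop}

\begin{proof}
The second complex structure, composed with complex conjugation, defines a multiplicative antiunitary operator $J$ on $(0,*)$-forms with values in the above bundle of functions. After rescaling $\sigma$, one has pointwise $\bar\sigma=\sum_{i=1}^3 e_i\wedge Je_i$ for a unitary basis $e_i,Je_i$.

Tensor bundles are hyperholomorphic. By \cite{VerbHyp}, see also \cite{VerbQD}, the operators $\bar\partial$ and $J^{-1}\bar\partial J$ therefore have the same Laplacian, and it commutes with multiplication by $\bar\sigma$ and its adjoint. This gives hard Lefschetz and shows that $J$ commutes with the harmonic projection. Hence, $J$ induces an algebra automorphism of $\cA$. Finally, the harmonic representative of a primitive class is pointwise primitive. By Schur's lemma, the pointwise inequality need only be checked for $e_1\wedge\cdots\wedge e_q$, where it is clear.
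\end{proof}

For $x,y\in H^q(X,E)$, $q\leq3$, put
$$[x,y]=\sum\nolimits_i x_i\cdot Jy_i\in\CC\bar\sigma^q\quad\text{and}\quad\langle x,y\rangle=(-1)^{q(q-1)/2}\int[x,y]\,\bar\sigma^{3-q}.$$
We use the notation $[x,y]$ also for classes of different degrees. By Proposition \ref{prop:HR}, the Hermitian form $\langle~,~\rangle$ on $H^q(X,E)$ is non-degenerate and
\begin{equation}\label{eq:index}
\text{its number of negative eigenvalues is }h^{q-2}(X,E).
\end{equation}
For classes $x,z$ of degree one, $[x,z]=\langle x,z\rangle\bar\sigma$. If $y,u$ are both of degree one or both of degree two, this implies
\begin{equation}\label{eq:mult}
\langle x\otimes y,z\otimes u\rangle=\langle x,z\rangle\langle y,u\rangle.
\end{equation}

For a matrix $B$ with entries in $\cA$ let $B^\dagger$ be the matrix with entries $JB_{ji}$. To $x\in H^1(X,E)$ we attach
$$\pi_x=xx^\dagger=(x_i\cdot Jx_j)_{ij}\in H^2(X,\End E),$$
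which satisfies $\pi_x^\dagger=\pi_x$. If $E$ is symplectic, then $J$ and the quaternionic structure of $E$ together define an antiunitary involution $x\mapsto x'$ of $H^1(X,E)$. Under $\End E\simeq E\otimes E$ the class $\pi_x$ becomes $x\otimes x'$. Since the coordinates of $x$ are odd, exchanging the two factors sends $x\otimes x'$ to $-x'\otimes x$.

\subsection{}
Let $\fs=\mathfrak{sp}(V)\simeq S^2V$. Choose a basis $Y_1,\ldots,Y_{21}$ of $\fs$ consisting of Hermitian matrices with $\tr(Y_AY_B)=\delta_{AB}$. We recall three standard properties of the Atiyah class $R\in H^1(X,\fs\otimes V)$ of $X$, cf.\ \cite{Kapranov}.
\begin{enumerate}
\item[(a)] It is non-zero and totally symmetric, i.e.\ $R\in H^1(X,S^3V)$.
\item[(b)] Up to a constant factor, $R'=R$. Indeed, the curvature form is real and invariant under the unit quaternions.
\item[(c)] It annihilates $H^*(X,E)$ for every $E$. In coordinates, $\sum_AR_{Ak}\,Y_Ax=0$ for all $k$. Indeed, the product of the curvature and a $\bar\partial$-closed form $x$ is $\bar\partial\nabla^{1,0}x$.
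\end{enumerate}
Rescale $R$ such that $R'=R$ and $\langle R,R\rangle=1$. View $R$ as a $21\times6$ matrix and put $S=RR^\dagger$. By (b), $S$ is obtained from $R\otimes R$ by contracting the two factors $V$ with the symplectic form. Hence, $S_{AB}=S_{BA}=JS_{AB}$, and $\tr S=\bar\sigma$. The \emph{Casimir class}
$$C_E=\sum\nolimits_{A,B} S_{AB}\,Y_AY_B\in H^2(X,\End E)$$
satisfies $C_E^\dagger=C_E$ and, by (c), annihilates $H^*(X,E)$. Let
$$t_E=\int\tr(C_E^2)\,\bar\sigma\quad\text{and}\quad t=t_V.$$
The following is a computation with Rozansky--Witten classes on four vertices.

\begin{lem}\label{lem:traces}
Define $d,u,v$ by $\tr_EY^2=d\tr Y^2$ and $\tr_EY^4=u\tr Y^4+v\,(\tr Y^2)^2$ for $Y\in\fs$. Then
$$\tr C_E=d\,\bar\sigma\quad\text{and}\quad t_E=\frac v3+\frac{5u-4v+d}{6}\,t.$$
\end{lem}

\begin{proof}
The first formula is clear. For a tensor $\phi_{ABCD}$ write $\{\phi\}=\int\sum S_{AB}S_{CD}\,\phi_{ABCD}\,\bar\sigma$. We claim that
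\begin{align*}
\{\tr(Y_AY_B)\tr(Y_CY_D)\}&=1,&\{\tr(Y_AY_BY_CY_D)\}&=t,\\
\{\tr(Y_AY_C)\tr(Y_BY_D)\}&=-t,&\{\tr(Y_AY_CY_BY_D)\}&=t/2.
\end{align*}
The first line holds by definition. By (a) and (b), the $6\times6$ matrix $R^\dagger R$ is a multiple of $C_V$, up to transposition. As the entries of $R$ are odd, $\tr(R^\dagger R)=-\bar\sigma$ and
$$\tr S^2=-\tr\big((R^\dagger R)^2\big)=-\tr C_V^2.$$
This is the third formula. For the fourth, write $S$ as a tensor $S_{ab,cd}$ in $S^2V\otimes S^2V$. Then (c) applied to the class $R$ itself is the IHX relation
$$S_{ab,cd}+S_{ac,bd}+S_{ad,bc}=0.$$
Raising indices with the symplectic form and contracting with $S$, we find $\sum S_{ab,cd}S^{ac,bd}=-\frac12\sum S_{ab,cd}S^{ab,cd}$. After multiplication with $\bar\sigma$ and integration, the two sums are the fourth and the third expression, respectively. This proves the claim.

Now let $t_E'=\{\tr_E(Y_AY_CY_BY_D)\}$. Polarizing the identity for $\tr_EY^4$ gives
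$$\tfrac23t_E+\tfrac13t_E'=\tfrac56ut+\tfrac13v(1-2t).$$
Moreover, $t_E-t_E'=-\frac12\{\tr_E([Y_A,Y_C][Y_B,Y_D])\}=d\,(t_V-t'_V)=dt/2$. Eliminating $t'_E$ yields the assertion.
\end{proof}

\subsection{}
We can now bound the first cohomology of a tensor bundle. For $E=V$ the next result is, in different notation, the inequality of Beckmann--Song \cite{BS} and Sawon \cite{SawonTop}, whose idea goes back to Guan \cite{Guan}.

\begin{prop}\label{prop:h1}
If $E$ is irreducible, then $\big(h^1(X,E)+\dim E\big)\cdot t_E\leq d^2$.
\end{prop}

\begin{proof}
On the real vector space of all $B\in H^2(X,\End E)$ with $B^\dagger=B$ consider the form
$$(B_1,B_2)=\int\tr(B_1B_2)\,\bar\sigma=-\langle B_1,B_2\rangle.$$
As $h^0(X,\End E)=1$, it has exactly one positive eigenvalue by \eqref{eq:index}.

Let $x_1,\ldots,x_h$ be an orthonormal basis of $H^1(X,E)$ and $\Pi=\sum\pi_{x_s}$. Since $x_s^\dagger x_k=-\delta_{sk}\bar\sigma$, we have
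$$\tr\Pi=h\bar\sigma,\qquad\Pi^2=-\bar\sigma\Pi,\qquad C_E\Pi=0.$$
Thus, $B=\bar\sigma\cdot{\rm id}+\Pi$ satisfies $(B,B)=\dim E+h>0$ and $(B,C_E)=d$. The assertion is the Hodge index inequality $(B,B)(C_E,C_E)\leq(B,C_E)^2$.
\end{proof}

Let $E_p\subset\ext^pV$, $p=2,3$, be the kernel of contraction with the symplectic form, and let $F$ be the kernel of the contraction $V^*\otimes E_3\to E_2$. These representations are irreducible. If $\pm y_1,\pm y_2,\pm y_3$ are the weights of $V$, then the non-zero weights of $E_2$ are $\pm y_i\pm y_j$, $i<j$, and those of $E_3$ are $\pm y_1\pm y_2\pm y_3$ and $\pm y_i$. Together with $V^*\otimes E_3\simeq E_2\oplus F$ and Lemma \ref{lem:traces}, this gives
$$\begin{array}{c|ccccc}
E&\dim E&d&u&v&t_E\\\hline
V&6&1&1&0&t\\
E_2&14&4&-2&3&1-3t\\
E_3&14&5&-7&6&2-9t\\
F&70&40&-26&63&21-57t
\end{array}$$

\begin{cor}\label{cor:h1}
One has $t\leq1/(m+6)$ and
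$$h^1(X,E_2)\leq2+\frac{48}{m+3},\quad h^1(X,E_3)\leq\frac{108-3m}{2m+3},\quad h^1(X,F)\leq\frac{1600(m+6)}{21m+69}-70.$$
\end{cor}

\begin{proof}
The bound for $t$ is Proposition \ref{prop:h1} for $E=V$. In the other three cases $t_E$ is then at least its value at $t=1/(m+6)$, which is positive. Now apply the proposition again.
\end{proof}

\subsection{}\label{sec:LLV}
It remains to relate the Hermitian forms to the LLV algebra. We use its standard properties, see \cite{LL,Verb} or \cite[Sec.\ 2]{GKLR}. It contains the contraction $\Lambda_\sigma^c$ with the symplectic form, and the operators $h_0$ and $h_1$ acting on $H^{p,q}(X)$ by $\frac{p+q}2-3$ and $\frac{q-p}2$. The centralizer of $h_0$ and $h_1$ is $\CC h_0\oplus\CC h_1\oplus\so(H^{1,1}(X))$.

Let $\psi_1,\ldots,\psi_6$ be a unitary basis of $V$, acting on $\ext^*V$ by exterior product, and let $\partial_j$ be the adjoint contractions. For $a\in H^{1,1}(X)=H^1(X,V)$ define
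$$L_a=\sum\nolimits_j a_j\otimes\psi_j\quad\text{and}\quad M_a=\sum\nolimits_j Ja_j\otimes\partial_j$$
on $(\cA\otimes\ext^*V)^G$, without Koszul signs. We identify $(\cA^q\otimes\ext^pV)^G$ with $H^{p,q}(X)$ using the sign $(-1)^{q(q-1)/2}$. Then $L_a$ is cup product with $a$. Up to a universal constant $M_a=[L_{a'},\Lambda^c_\sigma]$, which for isotropic $a'$ is the operator $M$ of \cite[Sec.\ 2.2]{HM}. So, $L_a$, $M_a$, and multiplication by $\bar\sigma\in\cA$ all belong to $\fg$. From $\psi_j\partial_k+\partial_k\psi_j=\delta_{jk}$ we get
\begin{equation}\label{eq:Heis}
L_aM_b-M_bL_a=\langle a,b\rangle\,\bar\sigma.
\end{equation}
Let $\Lambda\in\fg$ be the dual Lefschetz operator of $\bar\sigma$, so that $[\Lambda,\bar\sigma]=3-q=-h_0-h_1$. Put $K_a=[\Lambda,L_a]$. The bidegrees of $M_a$ and $K_a$ are $(-1,1)$ and $(1,-1)$.

Comparing \eqref{eq:Heis} with the bracket of $\so(\tilde H)$ shows that $\langle a,b\rangle$ is a constant multiple of the Beauville--Bogomolov pairing of $a$ and $b'$. From an orthonormal basis of the Euclidean space $\{a=a'\}$ we obtain isotropic classes $w_2,\ldots,w_r\in H^{1,1}(X)$ such that the $w_i,w_i'$ are orthonormal for $\langle~,~\rangle$. Let $h_i\in\so(H^{1,1}(X))$ act by $1$ on $w_i$, by $-1$ on $w_i'$, and trivially on their orthogonal complement. Then $h_0,\ldots,h_r$ is a standard basis of a Cartan subalgebra of $\fg$. We denote the dual basis by $\epsilon_0,\ldots,\epsilon_r$.

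\begin{lem}\label{lem:LLV}
{\rm (i)} Let $y\in H^{p,q}(X)$, $q\leq2$, and $z\in H^{p-1,q+1}(X)$ with $\Lambda z=0$. Then
$$\langle M_ay,z\rangle=(-1)^{q(q-1)/2}\int[y,L_az]\,\bar\sigma^{2-q}=\frac{1}{3-q}\,\langle y,K_az\rangle.$$

{\rm (ii)} One has $[K_{w_i},M_{w_i}]=h_i-h_1$ and $[K_{w'_i},M_{w'_i}]=-h_i-h_1$.

{\rm (iii)} If $m\geq3$, then $\sum_a[K_a,M_a]=-m\,h_1$, where $a$ runs through an orthonormal basis of $H^{1,1}(X)$.
\end{lem}

\begin{proof}
(i) The first equality follows from $[M_ay,z]=(-1)^q[y,L_az]$. Since no element of $\fg$ lowers $q$ by three, $\Lambda$ commutes with $K_a$. Hence, $\Lambda L_az=K_az$ is primitive, and $L_az-\frac1{3-q}\bar\sigma K_az$ is primitive of degree $q+2$. It is therefore annihilated by $\bar\sigma^{2-q}$, which gives the second equality.

(ii) For $w=w_i$, the elements $L_w$, $M_w$, and $\Lambda$ are root vectors for $\epsilon_0+\epsilon_i$, $\epsilon_1-\epsilon_i$, and $-\epsilon_0-\epsilon_1$. Taking the bracket of \eqref{eq:Heis} with $\Lambda$ gives
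$$[K_w,M_w]+[L_w,[\Lambda,M_w]]=-h_0-h_1.$$
The two summands are multiples of the coroots $h_1-h_i$ and $h_0+h_i$, so both coefficients are $-1$. The argument for $w_i'$ is the same.

(iii) The sesquilinear map $(a,b)\mapsto[K_a,M_b]$ takes values in $\CC h_0\oplus\CC h_1\oplus\so(H^{1,1}(X))$ and is equivariant under the compact group ${\rm SO}(m)$. By Schur's lemma and (ii), its component in $\CC h_0\oplus\CC h_1$ is $-\langle a,b\rangle h_1$. The sum over an orthonormal basis is invariant and thus has no component in $\so(H^{1,1}(X))$.
\end{proof}

\section{Even degree}\label{sec:even}

Let $V_\mu\subset H^*(X,\CC)$ be a summand other than the Verbitsky component. It meets neither $H^{*,0}(X)$ nor $H^2(X,\CC)$. This implies $\mu_0+\mu_1\leq2$ and $\mu_0<2$, cf.\ \cite[Prop.\ 2.34]{GKLR}. So, up to the sign of the last entry when $b_2$ is even,
\begin{equation}\label{eq:list}
\mu=(1,\ldots,1,0,\ldots,0),\quad(\tfrac32,\tfrac12,\ldots,\tfrac12),\quad\text{or}\quad(\tfrac12,\ldots,\tfrac12).
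\end{equation}
The first type, which includes $\mu=0$, lives in even degree and the other two in odd degree. In this section we show that the first type has at most three non-zero entries.

\subsection{}
The representation $E_3$ is symplectic, and the action $\rho\colon\fs\to\End E_3$ embeds $\fs$ in $S^2E_3$. Let $P$ be the orthogonal projection of $\End E_3\simeq E_3\otimes E_3$ onto $\rho(\fs)$. The next lemma rests on the classical identity that makes $E_3$ a Freudenthal triple system.

\begin{lem}\label{lem:P}
If $x\in H^1(X,E_3)$ and $\langle x,x\rangle=1$, then $\langle P\pi_x,P\pi_x\rangle\leq1/10$.
\end{lem}

\begin{proof}
Write $E=E_3$ and let $P_+$ be the projection of $E\otimes E$ onto $S^2E$. Using the symplectic form $\varepsilon$ of $E$, we view $P$ and $P_+$ as invariant tensors in
$$S^2S^2E=S^4E\oplus\mathbb S_{(2,2)}E.$$
The representation $\ext^2E$ is the sum of the trivial one and an irreducible one of dimension $90$. Hence, the invariants in $S^2\ext^2E=\ext^4E\oplus\mathbb S_{(2,2)}E$ form a plane. As $\varepsilon\wedge\varepsilon$ is a non-zero invariant of $\ext^4E$, the invariants of $\mathbb S_{(2,2)}E$ are spanned by $P_+$. Therefore, $P=cP_++Q$ with $Q$ totally symmetric. A totally symmetric tensor has trace zero as an endomorphism of $S^2E$, and so $c=21/105=1/5$.

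Up to sign, $\langle Q(x\otimes x'),x\otimes x'\rangle$ equals $\int Q(x,x',x',x)\,\bar\sigma$. This vanishes, because $Q$ is symmetric and the coordinates of $x$ anticommute. Using \eqref{eq:mult}, we conclude that
$$\langle P\pi_x,P\pi_x\rangle=\tfrac1{10}\langle x\otimes x'-x'\otimes x,\,x\otimes x'\rangle=\tfrac1{10}\big(1-|\langle x,x'\rangle|^2\big),$$
which proves the lemma.
\end{proof}

\begin{prop}\label{prop:weights}
Let $V_\mu$ be a summand other than the Verbitsky component. Then every weight $(-1,-1,\nu_2,\ldots,\nu_r)$ of $V_\mu\cap H^{3,1}(X)$ satisfies $\sum_{i\geq2}\nu_i^2\leq1$.
\end{prop}

\begin{proof}
Let $x$ be a vector of this weight with $\langle x,x\rangle=1$. The classes $\Lambda^c_\sigma x$, $K_ax$, and $\Lambda M_ax$ lie in $V_\mu$ and are of type $(1,1)$, $(4,0)$, and $(2,0)$. So, they all vanish. In particular, $x\in H^1(X,E_3)$, and Lemma \ref{lem:LLV} applied to $y=x$ and $z=M_wx$ gives
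$$\int[x,L_wM_wx]\,\bar\sigma=\begin{cases}(1+\nu_i)/2&\text{for }w=w_i,\\(1-\nu_i)/2&\text{for }w=w_i'.\end{cases}$$

By definition, $L_wM_w$ is the action of $\pi_w\in H^2(X,\End V)$ on $\ext^*V$ as a derivation. The class
$$\xi_i=\pi_{w_i}-\pi_{w_i'}=w_i\otimes w_i'-w_i'\otimes w_i$$
is symmetric, i.e.\ contained in $H^2(X,\fs)$. Subtracting the two formulae, we obtain
$$\nu_i=\int[x,\rho(\xi_i)x]\,\bar\sigma=-\langle\pi_x,\rho(\xi_i)\rangle=-\langle P\pi_x,\rho(\xi_i)\rangle.$$
By \eqref{eq:mult}, $\langle\xi_i,\xi_j\rangle=2\delta_{ij}$. Since $d=5$ for $E_3$, this gives $\langle\rho(\xi_i),\rho(\xi_j)\rangle=10\,\delta_{ij}$.

Now, $H^0(X,\fs)=0$, so that the form on $H^2(X,\rho(\fs))$ is positive definite by \eqref{eq:index}. Bessel's inequality and Lemma \ref{lem:P} yield
$$\tfrac1{10}\sum\nu_i^2\leq\langle P\pi_x,P\pi_x\rangle\leq\tfrac1{10},$$
as claimed.
\end{proof}

\subsection{\it Proof of Theorem \ref{thm:even}}
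Suppose $\mu$ is of the first type in \eqref{eq:list}, with $k\geq2$ non-zero entries. Changing the signs of the first two entries gives a weight of $V_\mu\cap H^{3,1}(X)$. Proposition \ref{prop:weights} shows $k-2\leq1$.

For $k\leq3$ one has $V_\mu=\ext^k\tilde H$, except when $b_2=4$ and $k=3$. In that case $\ext^3\tilde H$ is the sum of the two dual modules $V_{(1,1,\pm1)}$, which occur equally often by Poincar\'e duality. This proves the decomposition, where we put $a_3=0$ if $b_2=3$.

The Verbitsky component meets $H^{3,1}(X)$ in $\sigma\cdot H^{1,1}(X)$. The modules $\ext^2\tilde H$ and $\ext^3\tilde H$ contribute $1$ and $m$ to $h^{3,1}$. Hence, $h^1(X,E_3)=h^{3,1}-h^{1,1}=a_2+ma_3$, and the inequality follows from Corollary \ref{cor:h1}. For $m\geq7$ its right hand side is smaller than $6$, which forces $a_3=0$.\qed

\subsection{}
To discuss the case of equality, we recall two facts, see \cite[Sec.\ 2]{FWWZ} and \cite{BS}. The Chern numbers of a sixfold are determined by $\chi^1=\chi(X,\Omega_X)$ and $\chi^2=\chi(X,\Omega^2_X)$. Furthermore,
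\begin{equation}\label{eq:BS}
3948+19\chi^1+\chi^2\leq2880\,\frac{b_2+4}{b_2+1},
\end{equation}
with equality if and only if $c_2(X)\in S^2H^2(X,\CC)$.

\begin{cor}\label{cor:OG6}
Assume $b_2\geq8$ and $a_3\ne0$. Then $b_2=8$, $a_3=1$, $a_2=0$, and $X$ has the Chern numbers of ${\rm OG6}$.
\end{cor}

\begin{proof}
The first three assertions follow from Theorem \ref{thm:even}. Its inequality is then an equality, which forces $t=1/12$. So, equality holds in Proposition \ref{prop:h1} for $E=V$, and $C_V$ is proportional to $\bar\sigma\cdot{\rm id}+\Pi$. Viewed in $H^2(X,\Omega_X^2)$, the first class is a non-zero multiple of $c_2(X)$ and the second lies in $S^2H^2(X,\CC)$. Hence, \eqref{eq:BS} is an equality. Since $b_3=0$ by Theorem \ref{thm:odd}, whose proof does not use this corollary, we also have $\chi^1=-24$. This determines the Chern numbers. Finally, ${\rm OG6}$ satisfies the hypotheses by \cite{GKLR}.
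\end{proof}

\begin{remark}
In \cite[Sec.\ 2.4]{HM}, Nagai's conjecture is deduced from the condition that no non-zero class in $H^{p,q}(X)$, $p+q\leq2n-2$, is annihilated by both $\bar\sigma$ and a given isotropic class $0\neq\beta\in H^{1,1}(X)$. The authors leave open whether it holds.

For sixfolds with $b_2\geq5$ the condition is equivalent to $a_3=0$. Indeed, let $e\in\tilde H$ be a vector of lowest degree. In degrees at most four, the kernel of $\bar\sigma$ is spanned by the vectors $e\wedge\bar\sigma$ in the copies of $\ext^2\tilde H$ and the vectors $e\wedge\bar\sigma\wedge a$, $a\in H^{1,1}(X)$, in the copies of $\ext^3\tilde H$. Now, $L_\beta(e\wedge\bar\sigma)=\beta\wedge\bar\sigma\ne0$, while $L_\beta(e\wedge\bar\sigma\wedge\beta)=0$. Thus, the condition holds for all sixfolds with $b_2\geq9$ and fails for ${\rm OG6}$.
\end{remark}

\section{Odd degree}\label{sec:odd}

We compare upper bounds for the odd Hodge numbers with the dimensions of spin modules. For $h^{2,1}=h^1(X,E_2)$ such a bound is part of Corollary \ref{cor:h1}. The summands of highest weight $(\frac12,\ldots,\pm\frac12)$ do not meet any $H^1(X,\Omega_X^p)$ and require a further argument.

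\subsection{}
Let $\Sigma\subset H^*(X,\CC)$ be the sum of these summands. Its Hodge types are $(3,2)$, $(2,3)$, $(4,3)$, and $(3,4)$. We write $\Sigma^{p,q}=\Sigma\cap H^{p,q}(X)$.

\begin{prop}\label{prop:spin}
If $m\geq7$, then $\dim\Sigma^{2,3}\leq h^1(X,F)\leq26$.
\end{prop}

\begin{proof}
Let $0\ne z\in\Sigma^{2,3}$. For reasons of bidegree, $\Lambda z=0$, $M_az=0$, and $\Lambda^c_\sigma K_az=0$. Thus, $\langle z,z\rangle>0$ and $K_az\in H^2(X,E_3)$. Let $a$ run through an orthonormal basis of $H^{1,1}(X)$. Since $h_1z=\frac12z$, Lemma \ref{lem:LLV}, (iii) gives
$$\sum\nolimits_aM_aK_az=\frac m2\,z.$$
The classes $a^\dagger=\sum_j Ja_j\otimes\partial_j\in H^1(X,V^*)$ are again orthonormal. Put
$$\zeta=\sum\nolimits_aa^\dagger\otimes K_az\in H^3(X,V^*\otimes E_3).$$
By \eqref{eq:mult} and Lemma \ref{lem:LLV}, (i),
$$\langle\zeta,\zeta\rangle=\sum\nolimits_a\langle K_az,K_az\rangle=\sum\nolimits_a\langle M_aK_az,z\rangle=\frac m2\,\langle z,z\rangle.$$

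The contraction $c\colon V^*\otimes E_3\to E_2$ sends $\zeta$ to $\sum M_aK_az=\frac m2z$. Moreover, $\tr(c^*c)=3\dim E_3$, because $\sum\psi_j\partial_j=3$ on $\ext^3V$. As $\dim E_2=\dim E_3$, Schur's lemma gives $cc^*=3$. The component $\zeta_F\in H^3(X,F)$ of $\zeta$ therefore satisfies
$$\langle\zeta_F,\zeta_F\rangle=\langle\zeta,\zeta\rangle-\frac13\langle c\zeta,c\zeta\rangle=\frac{m(6-m)}{12}\,\langle z,z\rangle<0.$$
So, the linear map $z\mapsto\zeta_F$ embeds $\Sigma^{2,3}$ as a negative definite subspace of $H^3(X,F)$. The first inequality now follows from \eqref{eq:index}. For the second, note that the bound for $h^1(X,F)$ in Corollary \ref{cor:h1} decreases with $m$ and is smaller than $27$ for $m=7$.
\end{proof}

\subsection{}
The lower bounds are known. We follow the argument in \cite[Sec.\ 3]{FWWZ}.

\begin{lem}\label{lem:div}
The numbers $h^{2,1}$ and $\dim\Sigma^{2,3}$ are divisible by $8$ if $m=6$, by $16$ if $m\in\{7,8\}$, and by $32$ if $m\geq9$.
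\end{lem}

\begin{proof}
A summand of the second type in \eqref{eq:list} meets $H^{2,1}(X)$ in a spin or half-spin module of $\so(m)$, of dimension $2^{\lfloor(m-1)/2\rfloor}$. The same holds for the third type and $H^{2,3}(X)$. This proves the lemma for $m\geq11$.

Up to signs depending on the degree, the intersection pairing defines a non-degenerate $\fg$-invariant form on $H^{\rm odd}(X,\CC)$, see \cite[Sec.\ 1]{LL}. Explicitly, it is $(-1)^{(j-1)/2}\int_X\alpha\wedge\alpha'$ for $\alpha\in H^j(X,\CC)$, and it is symmetric. For $6\leq m\leq10$ we have $\fg\simeq\so(10),\ldots,\so(14)$. The irreducible spin modules of these Lie algebras are either symplectic or not self-dual \cite[Ex.\ 20.38]{FH}, and so are their Cartan products with $\tilde H$. Hence, the number of summands of each of the two types is even.
\end{proof}

\subsection{\it Proof of Theorem \ref{thm:odd}}
For $m\geq6$, Corollary \ref{cor:h1} gives $h^{2,1}<8$. Hence, $h^{2,1}=0$ by Lemma \ref{lem:div}. It follows that $b_3=0$, $H^{\rm odd}(X,\CC)=\Sigma$, and $b_5=2\dim\Sigma^{2,3}$. By Proposition \ref{prop:spin} and Lemma \ref{lem:div}, $\dim\Sigma^{2,3}$ is $0$ or $16$ for $m\in\{7,8\}$, and it is $0$ for $m\geq9$.\qed

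\subsection{\it Proof of Theorem \ref{thm:main}}
The summands of even degree satisfy $\sum|\mu_i|\leq3$ by Theorem \ref{thm:even}. For the second type in \eqref{eq:list} one has $\sum|\mu_i|=(r+3)/2$. Such a summand meets $H^3(X,\CC)$, so Theorem \ref{thm:odd} gives $b_2\leq7$ and $r\leq3$. For the third type one has $\sum|\mu_i|=(r+1)/2$, and Theorem \ref{thm:odd} gives $b_2\leq10$ and $r\leq5$. In both cases $\sum|\mu_i|\leq3$.\qed

\subsection{}
Combined with \cite{SawonSix} or \cite{KL}, Theorem \ref{thm:main} gives another proof of the bound $b_2\leq23$ of \cite{FWWZ}. For $b_2\geq11$, it leaves little freedom for the Hodge diamond.

\begin{cor}
Let $X$ be a compact hyperk\"ahler sixfold with $b_2\geq11$. Then
$$H^*(X,\CC)\simeq V_{(3)}\oplus(\ext^2\tilde H)^{\oplus a_2}\oplus\tilde H^{\oplus a_1}\oplus\CC^{\oplus a_0},$$
where $a_2\leq3$,
$$2a_1+(2b_2-23)\,a_2\leq\frac{8640}{b_2+1}-b_2^2+60\,b_2-1188,$$
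and $a_0$ is determined by $b_2$, $a_1$, and $a_2$.
\end{cor}

\begin{proof}
The decomposition and the bound for $a_2$ follow from Theorems \ref{thm:even} and \ref{thm:odd}. The decomposition gives $\chi^1=-3m-a_2$ and $\chi^2=4+m(m+1)+2ma_2+2a_1$. Inserting these in \eqref{eq:BS} yields the inequality. The last assertion follows from Salamon's relation \cite{Salamon}, which here reads $b_6=6b_4+30b_2+70$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} T.\ Beckmann, J.\ Song, \emph{Second Chern class and Fujiki constants of hyperk\"ahler manifolds}, arXiv:2201.07767.

\bibitem{FWWZ} J.\ Fu, B.\ Wang, S.\ Wang, Z.\ Zheng, \emph{A sharp bound for the second Betti number of hyperk\"ahler sixfolds}, arXiv:2610.15803.

\bibitem{FWZ} J.\ Fu, S.\ Wang, Z.\ Zheng, \emph{Hyperk\"ahler sixfolds with $b_2=23$ are of $K3^{[3]}$ type}, arXiv:2612.20921.

\bibitem{FH} W.\ Fulton, J.\ Harris, \emph{Representation theory. A first course}, Grad.\ Texts in Math.\ 129, Springer, 1991.

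\bibitem{GKLR} M.\ Green, Y.-J.\ Kim, R.\ Laza, C.\ Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology (the known cases and the general conjectural behavior)}, Math.\ Ann.\ 382 (2022).

\bibitem{Guan} D.\ Guan, \emph{On the Betti numbers of irreducible compact hyperk\"ahler manifolds of complex dimension four}, Math.\ Res.\ Lett.\ 8 (2001).

\bibitem{HM} D.\ Huybrechts, M.\ Mauri, \emph{On type II degenerations of hyperk\"ahler manifolds}, arXiv:2108.01587.

\bibitem{Kapranov} M.\ Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math.\ 115 (1999).

\bibitem{KL} Y.-J.\ Kim, R.\ Laza, \emph{A conjectural bound on the second Betti number for hyper-K\"ahler manifolds}, Bull.\ Soc.\ Math.\ France 148 (2020).

\bibitem{LL} E.\ Looijenga, V.\ Lunts, \emph{A Lie algebra attached to a projective variety}, Invent.\ Math.\ 129 (1997).

\bibitem{Nagai} Y.\ Nagai, \emph{On monodromies of a degeneration of irreducible symplectic K\"ahler manifolds}, Math.\ Z.\ 258 (2008).

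\bibitem{Salamon} S.\ Salamon, \emph{On the cohomology of K\"ahler and hyper-K\"ahler manifolds}, Topology 35 (1996).

\bibitem{SawonSix} J.\ Sawon, \emph{A bound on the second Betti number of hyperk\"ahler manifolds of complex dimension six}, Eur.\ J.\ Math.\ 8 (2022).

\bibitem{SawonTop} J.\ Sawon, \emph{Topological bounds on hyperk\"ahler manifolds}, arXiv:2112.11617.

\bibitem{Verb} M.\ Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom.\ Funct.\ Anal.\ 6 (1996).

\bibitem{VerbHyp} M.\ Verbitsky, \emph{Hyperholomorphic bundles over a hyperk\"ahler manifold}, J.\ Algebraic Geom.\ 5 (1996).

\bibitem{VerbQD} M.\ Verbitsky, \emph{Quaternionic Dolbeault complex and vanishing theorems on hyperk\"ahler manifolds}, Compos.\ Math.\ 143 (2007).

\end{thebibliography}
\end{document}
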